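\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title{\bf Completely regular codes in the hypercubes\\ have polylogarithmic minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ denote a completely regular code in the hypercube $H(N,2)$, with at least three codewords and minimum distance $d$. A conjecture going back to Neumaier predicts that $d$ is bounded. We show that $d\le(\log_2N)^K$, where $K$ is an absolute constant. No linearity or symmetry is assumed, and the covering radius is arbitrary. Using some positive semidefinite forms that count triples of vertices, we show that if $d$ is large then the intersection array of $C$ consists of two polynomial pieces, separated by $O(\log^2N)$ columns. We then examine the quotient matrix near the edges of its spectrum and find an eigenvalue that is not an integer, contrary to Lloyd's theorem.
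\end{abstract}

\section{Introduction}

Completely regular codes were introduced by Delsarte \cite{delsarte}. They include the perfect codes and the uniformly packed codes, and they are a main source of distance-regular graphs. Surveys can be found in \cite{brz,dkt}. Neumaier \cite{neumaier} conjectured that the extended binary Golay code is the only completely regular code with at least three codewords and minimum distance $d\ge8$. The even subcode of the Golay code turned out to be a second example. The amended conjecture \cite[Conjecture~12.2]{dkt} implies that $d\le 8$.
\medskip

\noindent The inequality $d\le8$ is known for perfect codes over finite fields \cite{tiet}, for quasi-perfect uniformly packed codes \cite{vt}, and for binary linear completely transitive codes \cite{brz2}. In the first two cases the covering radius is about $d/2$, and in the third case there is a highly homogeneous group. For arbitrary binary completely regular codes, Gillespie \cite{gillespie} classified those with $d>\max\{2,N/2\}$, where $N$ is the length. We prove the following.

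\begin{theorem}\label{thm:main}
There exists an absolute constant $K$ such that every completely regular code in $H(N,2)$ with at least three codewords has minimum distance
\[
d\le(\log_2N)^K.
\]
\end{theorem}

\noindent This falls short of the conjecture, because the bound depends on $N$. The constant $K$ is effective but large, and we do not compute it. In the remaining paragraphs we outline the proof.
\medskip

\noindent Our starting point is the work of Martin and Terwilliger \cite{mt} on the tensor cube of the standard module of $H(N,2)$. They show that the invariant tensors form an $\mathfrak{sl}_4(\mathbb C)$-module, generated from the diagonal tensor by three commuting adjacency maps. For a completely regular code this means that triples of vertices can be counted using only the intersection array, a fact due to Vasil'eva and Krotov; see \cite{krotov}. We use these maps to construct a sequence of positive semidefinite forms, in the spirit of Schrijver \cite{schrijver}. We deduce that the intersection numbers $a_i,b_i,c_i$ are polynomials in $i$ of degree $O(\log N)$, on any range where $b_i$ is close to $N$.
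\medskip

\noindent Next, we assume that $d$ is large. The first $\lfloor d/2\rfloor$ columns of the intersection array are those of the hypercube. We show that $O(\log N)$ columns later, $c_i$ is already close to $N$. So the rest of the array, read backwards, is also polynomial.
\medskip

\noindent Next, we bring in Lloyd's theorem, which says that the eigenvalues of the code are integers. Bannai \cite{bannai} and Best \cite{best} excluded perfect codes by locating these eigenvalues. In our setting part of the array is unknown, so the eigenvalues cannot be located precisely. Instead we show that near an edge of the spectrum, they satisfy an equation involving Airy functions. We show that such an equation has a solution away from the integers, by a finite difference argument in the tradition of P\'olya \cite{polya}. To compare the two ends of the array we count powers of $2$, as in \cite{tiet,ward}.
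\medskip

\noindent Theorem \ref{thm:main} is proved in Section 10. Theorems \ref{thm:abs}, \ref{thm:poly} hold for all completely regular codes in $H(N,2)$, and may be of independent interest.

\section{Preliminaries}

In this section we fix some conventions. We assume throughout that $N$ is sufficiently large, and we write
\[
\Lambda=\log N,\qquad\qquad m=\lceil\log_2N\rceil .
\]
The constants implied by $O$, $\Omega$, $\asymp$ are absolute, and $o(1)$ refers to $N\to\infty$. Let $\Delta$ denote the forward difference operator. Let $\mathbb D(c,r)$ denote the closed disc with center $c$ and radius $r$. For an analytic function $A$ define $A^*(z)=\overline{A(\bar z)}$.

\begin{lemma}\label{lem:markov}
The following hold for a polynomial $p$ of degree less than $m$.
\begin{enumerate}
\item[\rm(i)] If $|p|\le1$ on a real interval of length $R$, then $|p'|\le2m^2/R$ on that interval.
\item[\rm(ii)] If $|p|\le1$ on a disc of radius $R$, then $|p'|\le m/R$ on that disc.
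\item[\rm(iii)] Let $R\ge4m^2$ be an integer. If $|p|\le1$ at $0,1,\ldots,R$, then $|p|\le2$ on $[0,R]$ and $p=O(1)$ on $\mathbb D(R,R/m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (i), (ii) are the inequalities of Markov and Bernstein \cite[Chapter~5]{be}. The first bound in (iii) follows from (i). The second holds because the disc lies inside a Bernstein ellipse of $[0,R]$ with parameter $1+O(1/m)$.
\end{proof}

\section{Completely regular codes}

Take $X=\mathbb F_2^N$ as the vertex set of $H(N,2)$. By a {\it direction} we mean a vector of weight one. For a nonempty $C\subseteq X$ and $x\in X$, the {\it level} $f(x)$ is the distance from $x$ to $C$. Let $\rho$ denote the largest level. Let $U(x)$ (resp.\ $D(x)$) denote the set of directions $\alpha$ such that $f(x+\alpha)=f(x)+1$ (resp.\ $f(x)-1$).

\begin{definition}\rm
The code $C$ is {\it completely regular} whenever $b_i=|U(x)|$ and $c_i=|D(x)|$ depend only on $i=f(x)$. In this case put $a_i=N-b_i-c_i$ and
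\[
\delta_i=b_i-b_{i+1},\qquad \eta_i=c_{i+1}-c_i,\qquad G_{i+1}=(b_ic_{i+1})^{1/2}\qquad(0\le i<\rho),
\]
and $G_0=0$. The {\it quotient matrix} $Q$ is tridiagonal, with entries $c_i,a_i,b_i$ in row $i$. It is similar to the symmetric tridiagonal matrix $M$ with diagonal entries $a_i$ and off-diagonal entries $G_i$.
\end{definition}

\noindent From now on $C$ is completely regular. The next lemma is standard; see \cite{brz,neumaier}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm(i)] For $\alpha\in U(x)$ we have $U(x+\alpha)\subseteq U(x)\setminus\{\alpha\}$ and $D(x+\alpha)\supseteq D(x)\cup\{\alpha\}$. In particular $\delta_i,\eta_i\ge1$.
\item[\rm(ii)] The vertices of level $\rho$ form a completely regular code with level function $\rho-f$, called the opposite code.
\item[\rm(iii)] The eigenvalues $N=\theta_0>\cdots>\theta_\rho\ge-N$ of $M$ are integers, and
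\[
\prod_{j=1}^\rho(N-\theta_j)=\frac{2^N}{|C|}\,c_1c_2\cdots c_\rho .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Items (i), (ii) hold because $f$ changes by at most one along an edge, and $b_i>0$ for $i<\rho$. Each eigenvalue of $Q$ is an eigenvalue of $H(N,2)$. The $(\rho,0)$-entry of $\prod_{j\ge1}(Q-\theta_jI)$ is $c_1\cdots c_\rho$. This matrix is $\prod_{j\ge1}(N-\theta_j)$ times the projection onto the constants, whose $(\rho,0)$-entry is $|C|/2^N$.
\end{proof}

\noindent Assume that $C$ has minimum distance $d$, and put $t=\lfloor d/2\rfloor$. A vertex at distance $i\le t$ from a codeword has level $i$. Considering also a geodesic between two closest codewords, we obtain
\begin{equation}\label{eq:head}
c_i=i,\quad a_i=0,\quad b_i=N-i\quad(0\le i<t),\qquad\qquad b_t<N-t.
\end{equation}

\begin{lemma}\label{lem:small}
If $|C|\ge3$ then $t\le N^{10/11}$.
\end{lemma}
\begin{proof}
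Suppose not, and assume that $0\in C$. The codewords of weight $d$ form a $t$-$(N,d,\lambda)$ design \cite[Section~2.2]{brz}. The blocks on a given $t$-set are disjoint outside that set, so $1\le\lambda\le N<t^2$. Put $R=N-t$ and $t'=d-t$. For $1\le j\le t$ the number of blocks on a $(t-j)$-set is
\[
\lambda\,\frac{(R+1)\cdots(R+j)}{(t'+1)\cdots(t'+j)}.
\]
For large $y$ there is a prime in $[y-y^{0.525},y]$ by \cite{bhp}. So for $k=1,2,3$ there is a prime $t'+j$ with $4^kt^{0.6}\le j\le2\cdot4^kt^{0.6}$. At most one of these divides $\lambda$. Let $p=t'+j$ and $p'=t'+j'$ be two that do not, with $j'\ge2j$. The interval $(R,R+j']$ contains multiples $np$, $n'p'$, where $n,n'\le t^{0.1}$. We have $|n-n'|t'=O(t^{0.7})$, so $n=n'$. Now $n(j'-j)<j'$, so $n=1$. Therefore $d>N-j>2N/3$. This is impossible, since the three distances among three vertices have sum at most $2N$.
\end{proof}

\section{Some positive semidefinite forms}

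In this section we obtain some restrictions on the intersection numbers of $C$. Put $P=Q/N$, acting on the real functions on $\{0,1,\ldots,\rho\}$. Fix a vertex $x$ of level $i$.

\begin{definition}\label{def:gamma}\rm
For $r\ge0$ and functions $g,h$ define
\[
\Gamma_r(g,h)=\sum_{s=0}^r(-1)^{r-s}\binom rs\,P^s\bigl(P^{r-s}g\cdot P^{r-s}h\bigr)(i).
\]
\end{definition}

\begin{note}\rm
View $g,h$ as functions on $X$. In the notation of \cite{mt}, the number $N^{2r}\Gamma_r(g,h)$ is the inner product of $x\otimes g\otimes h$ with $(NA^{(1)}-A^{(2)}A^{(3)})^r\sum_{y\in X}y\otimes y\otimes y$.
\end{note}

\noindent Let $\alpha_1,\alpha_2,\ldots$ denote independent uniformly random directions. For a finite set $T$ of positive integers, define $g[T]=g\bigl(f(x+\sum_{k\in T}\alpha_k)\bigr)$. Let $g\langle T\rangle$ denote the orthogonal projection of $g[T]$ onto the functions of $(\alpha_k)_{k\in T}$ that have mean zero in each variable.

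\begin{lemma}\label{lem:hoeff}
For $|T|=r$ we have $\Gamma_r(g,h)=\mathbb E\,g\langle T\rangle h\langle T\rangle$. In particular $\Gamma_r$ is positive semidefinite. If $|g|\le1$, then
\begin{equation}\label{eq:bessel}
\binom{r+s}{r}\Gamma_r(P^sg,P^sg)\le1\qquad\qquad(s\ge0).
\end{equation}
\end{lemma}
\begin{proof}
For $T'\subseteq T$ the expectation of $g[T]$ given $(\alpha_k)_{k\in T'}$ is $(P^{|T\setminus T'|}g)[T']$. So the orthogonal decomposition of Hoeffding \cite{hoeffding} reads
\[
g[T]=\sum_{T'\subseteq T}(P^{|T\setminus T'|}g)\langle T'\rangle .
\]
We have $\mathbb E\,g[T]h[T]=P^{|T|}(gh)(i)$, and the first assertion follows by M\"obius inversion. To get \eqref{eq:bessel}, take $|T|=r+s$ and keep the terms with $|T'|=r$.
\end{proof}

\begin{theorem}\label{thm:abs}
For $0\le s\le\rho-i$ define
\[
u(s)=\prod_{l=0}^{s-1}\frac N{b_{i+l}},\qquad\qquad v(s)=\sum_{l=0}^{s-1}\frac{a_{i+l}}N,
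\]
and write $u_r=\Delta^ru(0)$. Then for $1\le r\le\rho-i$,
\[
u_r\ge0,\qquad\qquad|\Delta^r(uv)(0)-v(r)u_r|\le u(r-1)\,u_r^{1/2}.
\]
\end{theorem}
\begin{proof}
Let $g$, $h$ denote the indicator functions of $i+r$, $i+r-1$. In the $s$-term of Definition \ref{def:gamma} only the level $i+s$ contributes. The $(i,i+s)$-entry of $P^s$ is $1/u(s)$, and
\[
P^{r-s}g(i+s)=\frac{u(s)}{u(r)},\qquad P^{r-s}h(i+s)=\frac{u(s)\bigl(v(r)-v(s)\bigr)}{u(r-1)}.
\]
Therefore
\[
\Gamma_r(g,g)=\frac{u_r}{u(r)^2},\qquad\qquad\Gamma_r(g,h)=\frac{v(r)u_r-\Delta^r(uv)(0)}{u(r)u(r-1)}.
\]
Now use $\Gamma_r(h,h)\le1$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:poly}
Assume that $b_n\ge(1-\Lambda^{-3})N$. Then on the range $0\le i\le n-8m^2$, each of $a_i,b_i,c_i$ is a polynomial in $i$ of degree less than $m$.
\end{theorem}
\begin{proof}
Put $W=8m^2$ and fix $i\le n-W$. We refer to Theorem \ref{thm:abs}. We have $u(W)=1+o(1)$ and $v(W)=o(1)$. Since $u(W)=\sum_ru_r\binom Wr$, for $1\le r\le W$ we get $u_r\le\binom Wr^{-1}$ and $|\Delta^r(uv)(0)|\le2\binom Wr^{-1/2}$.

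For a function $w$ on $\{0,1,\ldots,m\}$ define $\|w\|=\sum_{r=0}^m|\Delta^rw(0)|\binom{2m}r$. A product $\binom sr\binom s{r'}$ is a nonnegative combination of the polynomials $\binom sk$. Evaluating at $s=2m$, we see that this norm is submultiplicative. Put $u^+(s)=u(s+1)$. Since the $u_r$ are nonnegative, both $\|u-1\|$ and $\|u^+-1\|$ are at most $u(2m+1)-1=o(1)$. So $1/u$ and $1/u^+$ have norm $O(1)$. Also $\|uv\|=O(1)$, because $\binom{2m}r^2\le\binom Wr/r!$ for $r\le m$.

Consequently the functions $b_{i+s}/N=u(s)/u^+(s)$ and $v(s)$ have norm $O(1)$. Thus the integers $\Delta^mb_i$ and $\Delta^{m-1}a_i=N\Delta^mv(0)$ are $O\bigl(N/\binom{2m}m\bigr)=o(1)$, so they vanish.
\end{proof}

\section{The levels just beyond $d/2$}

By \eqref{eq:head}, the intersection array departs from that of the hypercube at level $t$. We now show that the departure is abrupt.

\begin{proposition}\label{prop:middle}
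Assume that $\Lambda^{13}\le t\le N^{10/11}$. Put $n=\lceil\Lambda\rceil$, and assume that $\rho>t+n$. Then $c_{t+n+1}\ge(1-\Lambda^{-3})N$.
\end{proposition}
\begin{proof}
Put $r=\lceil\Lambda^{12}\rceil$ and $T=\{1,\ldots,r\}$. Let $x$ be the sum of a codeword and a set $Y$ of $t+1-r$ directions. Let $\mathcal G$ denote the event that $\alpha_1,\ldots,\alpha_r$ are distinct and not in $Y$. Its probability is at least $1/2$. Put $\kappa=b_t/(N-t)$, and note that $\kappa(1-\kappa)\ge1/(2N)$ by \eqref{eq:head}.

Define $\chi=0$ off $\mathcal G$. On $\mathcal G$, define $\chi=1-\kappa$ if $x+\alpha_1+\cdots+\alpha_r$ has level $t+1$, and $\chi=-\kappa$ otherwise. Then $\chi$ has mean zero in each variable. For every function $h$ we have $\mathbb E\,\chi\,h[T]=\Pr(\mathcal G)\kappa(1-\kappa)\psi(h)$, where
\[
\psi(h)=h(t+1)-\theta h(t)-(1-\theta)h(t-1)
\]
for a fixed $\theta\in[0,1]$. Therefore $|\psi(h)|\le4N\Gamma_r(h,h)^{1/2}$. Put $j=t+n$, and let $g$ denote the indicator function of the levels greater than $j$. By \eqref{eq:bessel},
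\begin{equation}\label{eq:psi}
|\psi(P^sg)|\le4N(s!/r^s)^{1/2}\qquad\qquad(s\ge0).
\end{equation}
For $s=n$ the left side is $b_{t+1}\cdots b_j/N^n\ge(b_j/N)^n$. Hence $b_j=O(N\Lambda^{-5})$.

Put $h=\exp(r^{1/2}P)g$. By \eqref{eq:psi} we have $\psi(h)=O(N)$. One checks that $\Delta Q=Q'\Delta$, where $Q'$ is tridiagonal with entries $c_l$, $N-b_l-c_{l+1}$, $b_{l+1}$ in row $l$ $(0\le l<\rho)$. The matrix $I+Q'/N$ is nonnegative, and $\Delta g$ is the indicator function of $j$. So $h$ is nondecreasing, and
\begin{align*}
\psi(h)\ge\Delta h(t)&\ge\exp(Q'/N)_{t,j}\,\exp\bigl((r^{1/2}-1)Q'/N\bigr)_{j,j}\\
&\ge\frac1{e\,n!\,N^n}\exp\Bigl((r^{1/2}-1)\frac{N-b_j-c_{j+1}}N\Bigr).
\end{align*}
Hence $N-b_j-c_{j+1}\le O(N\Lambda^{-4})$, and the result follows.
\end{proof}

\section{The differences $\delta_i$ and $\eta_i$}

In this section we show that $\delta_i$ and $\eta_i$ cannot decrease quickly.

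\begin{lemma}\label{lem:incr}
For $0\le i\le\rho-2$,
\[
\delta_{i+1}\ge\delta_i\Bigl(1-\frac{2\delta_i}{b_i}\Bigr),\qquad\qquad
\eta_{i+1}\ge\eta_i\Bigl(1-\frac{2\delta_i+(N\eta_i)^{1/2}}{b_i}\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $x$ of level $i$. For $\alpha,\alpha'\in U(x)$ the condition $\alpha\in U(x+\alpha')$ is symmetric in $\alpha,\alpha'$. So for a given $\alpha$ it fails for exactly $\delta_i$ directions $\alpha'\in U(x)$.

There are $b_i\delta_i$ pairs $(\alpha,\beta)$ with $\alpha\in U(x)$ and $\beta\in U(x)\setminus U(x+\alpha)$. Let $\alpha'\in U(x)$. By Lemma \ref{lem:basic}(i), such a pair has the same property at $x+\alpha'$ provided that $\alpha,\beta\in U(x+\alpha')$. Summing over $\alpha'$ we get $b_ib_{i+1}\delta_{i+1}\ge b_i\delta_i(b_i-2\delta_i)$. This gives the first inequality.

There are $b_i\eta_i$ pairs $(\alpha,\beta)$ with $\alpha\in U(x)$ and $\beta\in D(x+\alpha)\setminus D(x)$. Such a pair has the same property at $x+\alpha'$ provided that $\alpha\in U(x+\alpha')$ and $\beta\notin D(x+\alpha')$. Let $k$ denote the number of $\alpha'\in U(x)$ with $\beta\in D(x+\alpha')$. As above, it suffices to show that $k\le\delta_i+(N\eta_i)^{1/2}$. This is clear if $\beta\in U(x)$, so assume that $y=x+\beta$ has level $i$.

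The function $\mu(y,z)=|U(y)\setminus U(z)|$ is a pseudometric on the vertices of level $i$, and $k=\mu(x,y)$. For each $\alpha'\in U(x)\setminus U(y)$ the vertex $z=y+\alpha'$ has level $i$. Both $U(x)$ and $U(z)$ contain $U(x+\alpha')$. So $\mu(x,z)\le\delta_i$, and $\mu(y,z)\ge k-\delta_i$. On the other hand, the sum of $\mu(y,z)$ over the neighbors $z$ of $y$ at level $i$ counts some of the above pairs at $y$. Hence $k(k-\delta_i)\le b_i\eta_i$, and the bound on $k$ follows.
\end{proof}

\begin{corollary}\label{cor:incr}
Assume that $b_{j+1}\ge(1-\Lambda^{-3})N$, and put $\omega_j=\delta_j/N+(\eta_j/N)^{1/2}$. Then $\omega_j=o(1)$, and
\[
\delta_{j-s}\le4\delta_j,\qquad\eta_{j-s}\le4\eta_j\qquad\qquad\bigl(0\le s\le\min\{j,1/(8\omega_j)\}\bigr).
\]
\end{corollary}
\begin{proof}
For $i\le j$ we have $\delta_i,\eta_i\le N\Lambda^{-3}$, so $\omega_i=o(1)$. By Lemma \ref{lem:incr}, in passing from $i$ to $i+1\le j$ each of $\delta,\eta,\omega$ is multiplied by at least $1-3\omega_i$. Thus $1/\omega_{i+1}\le1/\omega_i+4$. So $\omega_{j-s}\le2\omega_j$ on the given range, and there $(1-6\omega_j)^s\ge1/4$.
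\end{proof}

\section{An oscillatory equation}

We set the code aside for two sections. The following result is our source of non-integers.

\begin{proposition}\label{prop:core}
There exists an absolute integer $K_0\ge7$ with the following property. Assume that $\Lambda\le L\le Z\le N$ and $Z^{3/2}\ge L^2\Lambda^{K_0}$. Let $A,B$ be analytic on
\[
\mathcal D=\{z:\ Z/2<|z|<\Lambda^6Z,\ |\arg z|<1\},
\]
with $|A|,|B|\le e^L$ and $B^*=B$. Put $\Theta=AA^*-B^2$. Assume that $\Theta\ge0$ on $\mathcal D\cap\mathbb R$, and that each unit interval in $\mathcal D\cap\mathbb R$ contains a point where $\Theta\ge e^{-L}$. Let $\varphi(z)$ denote $\frac23z^{3/2}$ or $\frac43z^{3/2}$. Let $\lambda\in\mathbb R$ and $N^{-1}\le\gamma\le N$. Then there exists $z\in\mathcal D\cap\mathbb R$ such that
\[
\Re\bigl(A(z)e^{i\varphi(z)}\bigr)=B(z),\qquad\qquad\operatorname{dist}(\lambda-\gamma z,\mathbb Z)>\exp(-Z^{3/2}).
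\]
\end{proposition}

\begin{proof}
Suppose not. We will show that many consecutive solutions are given by a polynomial, and that this polynomial must imitate $j^{2/3}$ over too long a range.
\medskip

\noindent{\bf Step 1: good points.} Let $2Z-1\le c\le2\Lambda^5Z$, so that $\mathbb D(c,c/2)\subseteq\mathcal D$. Put $\varrho=c/(L\Lambda^2)$. The function $F=AA^*\Theta$ satisfies $|F|\le e^{5L}$, and $|F|\ge e^{-2L}$ at some point within $1$ of $c$. By Jensen's formula $F$ has $O(L)$ zeros in $\mathbb D(c,c/3)$. Call $z\in\mathbb D(c,c/5)$ {\it good} (for $c$) whenever its distance from these zeros is at least $2\varrho$. The other points of $\mathbb D(c,c/5)$ are covered by discs whose radii have sum $O(c/\Lambda^2)$.

Let $z$ be good. Dividing $F$ by a Blaschke product and using Harnack's inequality, we find that $|F|\ge e^{-O(L\Lambda)}$ on $\mathbb D(z,\varrho)$. The same lower bound then holds for $|A|,|A^*|,|\Theta|$. On this disc define
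\[
u_\pm=\frac{B\pm i\Theta^{1/2}}A,\qquad\qquad\Phi_\pm=\varphi+i\log u_\pm .
\]
Since $u_+u_-=A^*/A$, we have $\log|u_\pm|=O(L\Lambda)$. So on $\mathbb D(z,\varrho/2)$ we have $u_\pm'/u_\pm=O(L^2\Lambda^3/c)=o(c^{1/2})$, and hence $\Phi_\pm'=(1+o(1))\varphi'(z)$. By differentiation,
\[
\frac{u_\pm'}{u_\pm}=\frac{BB'+\Theta'/2}{AA^*}-\frac{A'}A\pm i\,\frac{B\Theta'/2-B'\Theta}{AA^*\Theta^{1/2}}.
\]
Therefore
\[
\Xi(z,v)=(AA^*)^2\,\Theta\,(v\Phi_+'-2\pi)(v\Phi_-'-2\pi)
\]
is a quadratic polynomial in $v$ whose coefficients are analytic on all of $\mathcal D$. They are bounded by $e^{O(L)}$ on $\mathbb D(c,c/4)$. Moreover,
\begin{equation}\label{eq:good}
z\text{ good},\quad|\Xi(z,v)|\le e^{-L\Lambda^2}\qquad\Longrightarrow\qquad v\varphi'(z)=2\pi+o(1).
\end{equation}

\noindent{\bf Step 2: a polynomial.} Take $c=2Z$ and a good point $z_0\in[2Z,2.1Z]$. On $\mathbb D(z_0,\varrho/2)$ the function $\Phi_+$ is injective. At real points $|u_+|=1$, so $\Phi_+$ is real there. Let $j_0$ be the integer nearest to $\Phi_+(z_0)/2\pi$. The function $\zeta(j)=\Phi_+^{-1}\bigl(2\pi(j_0+j)\bigr)$ is analytic on $\mathbb D(0,r_0)$, where
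\[
r_0=\varrho\varphi'(z_0)/50\asymp Z^{3/2}/(L\Lambda^2).
\]
For an integer $j$, at the real point $\zeta(j)$ we have $Ae^{i\varphi}=B+i\Theta^{1/2}$. So by our supposition, $\lambda-\gamma\zeta(j)$ is within $\epsilon=\exp(-Z^{3/2})$ of an integer $n_j$. By Cauchy's estimate,
\[
|\Delta^mn_j|\le3N^2m!\,(4/r_0)^m+2^m\epsilon<1\qquad\qquad(|j|\le r_0/2).
\]
So $\Delta^mn_j=0$. Thus there is a real polynomial $p$ of degree less than $m$ such that $|p(j)-\zeta(j)|\le N\epsilon$ for the integers $|j|\le r_0/2$.

Lagrange interpolation at $m$ integers with spacing $\lfloor r_0/2m\rfloor$ gives $|p|\le N^{O(1)}$ on $\mathbb D(0,r_0)$. Put $r_1=\lfloor r_0/10\rfloor$ and interpolate $p-\zeta$ at the integers $|j|\le r_1$. By Hermite's remainder formula, on $\mathbb D(0,r_1)$ we have
\[
|p-\zeta|\le N\epsilon\,e^{O(r_1)}+N^{O(1)}(2/9)^{2r_1}\le e^{-\Omega(r_0)}.
\]
Define $\Psi(j)=\Xi(p(j),p'(j))$ and $H=(\varphi\circ p)'$. These are analytic wherever $p(j)\in\mathcal D$. Since $\Xi(\zeta,\zeta')=0$, we get $|\Psi|\le e^{-\Omega(r_0)}$ on $\mathbb D(0,r_0/30)$. Also $H(0)=2\pi+o(1)$.
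\medskip

\noindent{\bf Step 3: propagation.} Consider a real $j_*$ with $c=p(j_*)\in[2Z-1,2\Lambda^5Z]$ and $|H(j_*)-2\pi|\le1$. For $r_*\ge1$, call $(j_*,r_*,T)$ {\it admissible} whenever
\[
|p-c|\le c/5\quad\text{and}\quad|\Psi|\le e^{-T}\qquad\text{on }\mathbb D(j_*,r_*).
\]
By Step 2, the triple $(0,r_0/30,T_0)$ is admissible for some $T_0=\Omega(L\Lambda^{K_0-2})$.

Let $(j_*,r_*,T)$ be admissible, with $c\le\Lambda^5Z$ and $T\ge L\Lambda^5$. Let $r\ge r_*$ be maximal such that $|p-c|\le c/5$ on $\mathbb D(j_*,r)$. Since $p'(j_*)\asymp c^{-1/2}$, Cauchy's estimate gives $r=O(c^{3/2})$. On $\mathbb D(j_*,r)$ we have $|\Psi|\le e^{O(L)}$. Since $\log(r/r_*)=O(\Lambda)$, the three circles theorem gives
\begin{equation}\label{eq:three}
|\Psi|\le e^{-L\Lambda^2}\qquad\text{on }\mathbb D(j_*,r-r/20m).
\end{equation}

Let $\mu$ denote the maximum of $|p'|$ on $\mathbb D(j_*,r)$, attained at a boundary point $j_1$. Note that $\mu r\ge c/5$. Move from $j_1$ a distance $r/10m$ towards $j_*$, and take the disc of radius $r/20m$ about this point. It lies in the disc of \eqref{eq:three}. By Lemma \ref{lem:markov}(ii), on it $|p'-p'(j_1)|\le3\mu/20$. So its image under $p$ contains a disc of radius $c/200m$, and hence a good point. By \eqref{eq:good} we get $\mu=O(c^{-1/2})$. Therefore $r\asymp c^{3/2}$, and $H'=O(1/r)$ on $\mathbb D(j_*,r/2)$.

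Suppose that $j\in[j_*,j_*+r/4]$ and $|H(j)-2\pi|\le1$. Then $p$ maps $[j,j+r/\Lambda]$ onto an interval of length $\Omega(c/\Lambda)$, which contains a good point. So $H(j)=2\pi+o(1)$ by \eqref{eq:good}, \eqref{eq:three}. By continuity, $|H-2\pi|\le1$ on all of $[j_*,j_*+r/4]$.

Put $j_*'=j_*+r/4$. Then $(1+\Omega(1))c\le p(j_*')\le6c/5$. Apply the three circles theorem at radius $r/2$. We find that $(j_*',r_*',T')$ is admissible for some
\[
r_*'\asymp c^{3/2},\qquad\qquad T'=\Omega\bigl(T/\log(2+r/r_*)\bigr).
\]

\noindent{\bf Step 4: conclusion.} Repeat Step 3 until $c>\Lambda^5Z$. This takes $O(\log\Lambda)$ rounds. In the first round $T$ is divided by $O(\Lambda)$. In each later round $r/r_*=O(1)$, so $T$ is divided by $O(1)$. Thus $T\ge T_0\Lambda^{-O(1)}\ge L\Lambda^5$ throughout, provided that $K_0$ is large enough.

We arrive at an interval $[0,R]$ on which $|H-2\pi|\le1$ and $p$ increases from $O(Z)$ to a value $\asymp\Lambda^5Z$. Hence $R\asymp(\Lambda^5Z)^{3/2}$. By Lemma \ref{lem:markov}(i),
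\[
p'(0)=O\bigl(m^2(\Lambda^5Z)^{-1/2}\bigr)=o(Z^{-1/2}).
\]
This contradicts $H(0)=2\pi+o(1)$.
\end{proof}

\section{Jacobi matrices and the Airy function}

In this section, a {\it Jacobi matrix} is a real symmetric tridiagonal matrix $M$ of order at most $N+1$, with diagonal entries in $[-N,N]$ and off-diagonal entries in $[1,N]$. Let $M^-$ be obtained from $M$ by negating the diagonal. Note that $M^-$ is similar to $-M$.

\begin{definition}\label{def:edge}\rm
Index the rows of $M$ by consecutive integers $\tau$, in either order. Let $a(\tau)$ denote the $(\tau,\tau)$-entry and $G(\tau)$ the $(\tau-1,\tau)$-entry. Put $V(\tau)=a(\tau)+G(\tau)+G(\tau+1)$. Let $2\le\ell\le N^{1/2}$ and $R=\ell^{7/5}$. We call the indexing an {\it edge of scale $\ell$} whenever:
\begin{enumerate}
\item[(i)] the entries $a(\tau)$, $G(\tau)$ exist for $-R/2\le\tau\le1$, and are the values of analytic functions on $\mathbb D(0,R)$ that are real on the real axis and satisfy
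\[
|a(\tau)-a(0)|+|G(\tau)-G(0)|\le G(0)/R;
\]
\item[(ii)] $V(0)-V(-1)=G(0)\ell^{-3}$.
\end{enumerate}
The edge has {\it height} $\lambda=V(0)$ and {\it gap} $\gamma=G(0)\ell^{-2}$. Its {\it inner block} and {\it outer block} are the principal submatrices on $\tau\le0$ and $\tau\ge1$.
\end{definition}

\noindent Note that $N^{-1}\le\gamma\le N$. Put $Y(w)=\Ai(-w)$, so that $Y''=-wY$. The next result is an expansion of the type studied in \cite[Chapter~11]{olver}, carried to high order.

\begin{lemma}\label{lem:airy}
Let $S\ge\Lambda^3$ be an integer, and consider an edge of scale $\ell\ge S^{100}$. There exist analytic functions $p_0,q_0,p_1,q_1$ on $|z|<S/2$, real on the real axis, such that the following hold.
\begin{enumerate}
\item[\rm(i)] Each function is $O(1)$, and $p_0q_1-q_0p_1=(1+o(1))/\ell$.
\item[\rm(ii)] Let $0\le z<S/2$ and $x=\lambda-\gamma z$. There is a real vector $(y_\tau)_{\tau\le1}$ with $\sum_{\tau\le0}y_\tau^2=\Omega(1)$ and
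\[
y_\tau=p_\tau(z)Y(z)+q_\tau(z)Y'(z)\qquad\qquad(\tau=0,1),
\]
such that the entries $\tau\le0$ of $(M-xI)y$ form a vector of norm at most $e^{-2S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=\tau/\ell$ and $\partial=d/ds$. If $y_\tau=u(s)$ for an entire function $u$, then the $\tau$-entry of $(M-xI)y$ is $\gamma\,\mathcal Lu(s)$, where
\[
\mathcal L=z+\frac{V(\ell s)-V(0)}\gamma+\sum_{\nu\ge1}\frac{\ell^{2-\nu}}{\nu!}\,\frac{G(\ell s+1)+(-1)^\nu G(\ell s)}{G(0)}\,\partial^\nu .
\]
Put $\epsilon=\ell^{-1/20}\le S^{-5}$. By Definition \ref{def:edge} and Cauchy's estimates on $|s|\le\ell^{2/5}/2$,
\[
\mathcal L=\mathcal L_0+\sum_{\mu,\nu\ge0}c_{\mu\nu}s^\mu\partial^\nu,\qquad\mathcal L_0=\partial^2+s+z,\qquad|c_{\mu\nu}|\le\frac{\epsilon^{\mu+\nu+1}}{\nu!}.
\]
For $w\ge1$ let $\mathcal L_w$ denote the sum of the terms with $\mu+\nu+1=w$.

Let a pair $(p,q)$ of polynomials in $s$ stand for $pY(s+z)+qY'(s+z)$. Then
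\[
\partial(p,q)=(p'-(s+z)q,\;p+q'),\qquad\mathcal L_0(p,q)=(p''-2(s+z)q'-q,\;2p'+q'').
\]
Define $\|\sum_k\pi_ks^k\|=\sum_k|\pi_k|S^k$ and $\|(p,q)\|=\|p\|+\|q\|$. On the pairs of degree at most $k$, the map $\partial$ has norm at most $2S+k/S$ and raises the degree by at most one. So on the pairs of degree at most $S$, the map $\partial^\nu/\nu!$ has norm at most $(3S)^\nu$. On these pairs $\mathcal L_w$ has norm at most $(6S\epsilon)^w$, and it raises the degree by at most $w-1$.

Let $(f_1,f_2)$ have degree at most $S$. The equation $\mathcal L_0(p,q)=(f_1,f_2)$ holds if
\[
q'''+4(s+z)q'+2q=f_2'-2f_1,\qquad\qquad p=\tfrac12\int_0^s(f_2-q'').
\]
The operator on the left sends $s^k$ to $(4k+2)s^k$ plus lower terms, whose norm is at most $(2k+1)S^k$ for $k\le S$. So there is a unique polynomial solution $q$, and $\|q\|\le\|f_2'-2f_1\|$. This gives a right inverse $\mathcal R$ of $\mathcal L_0$ that has norm at most $2S$ and raises the degree by at most one.

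Define $u_0=(1,0)$ and $u_k=-\mathcal R\sum_{w=1}^k\mathcal L_wu_{k-w}$ for $1\le k\le S$. By induction $u_k$ has degree at most $k$ and norm at most $(S^3\epsilon)^k\le S^{-2k}$. Its coefficients are real polynomials in $z$. The sum $u=\sum_{k=0}^Su_k$ satisfies $\|u-u_0\|\le2S^{-2}$ and $\|\mathcal Lu\|\le S^{-2S}$.

Let $(p_0,q_0)$ and $(p_1,q_1)$ denote the values at $s=0$ of the pairs $u$ and $\exp(\partial/\ell)u$. Then
\[
(p_0,q_0)=(1,0)+O(S^{-2}),\qquad(p_1,q_1)=(p_0,q_0)+\ell^{-1}\bigl((0,1)+O(1/S)\bigr),
\]
which gives (i). To get (ii), put $y_\tau=u(\tau/\ell)$ for $2-S\ell\le\tau\le1$, and $y_\tau=0$ for smaller $\tau$. Near the cut we have $u=\exp(-\Omega(S^{3/2}))$, by the decay of $\Ai$ and $\Ai'$. Away from the cut, each entry of $(M-xI)y$ is $O(NS\cdot S^{-2S})$. Finally, $y_\tau=\Ai(0)+o(1)$ for $\tau=\lfloor-z\ell\rfloor$.
\end{proof}

\noindent Define $\xi(z)=\frac23z^{3/2}$ and $\mathcal E(z)=2e^{-\pi i/3}\Ai(e^{-\pi i/3}z)$. We recall some facts from \cite[Chapter~11]{olver}. On the real axis, $\Re\mathcal E=Y$ and $\Im(\bar{\mathcal E}\mathcal E')=1/\pi$. For $|z|\ge1$ and $|\arg z|\le3/2$, both $e^{-i\xi}\mathcal E$ and $e^{-i\xi}\mathcal E'$ are $O(|z|)$. Referring to Lemma \ref{lem:airy}, put $E_\tau=p_\tau\mathcal E+q_\tau\mathcal E'$ for $\tau=0,1$. Then $e^{-i\xi}E_\tau=O(S)$ in that sector, and for real $z$,
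\begin{equation}\label{eq:wronsk}
\Re E_\tau=y_\tau,\qquad\qquad\Im(\bar E_0E_1)=\frac{1+o(1)}{\pi\ell}.
\end{equation}

\noindent Put $K_1=4K_0+40$. In the next two results $k\ge\Lambda$ is an integer and $S=k^{K_1}$. In their proofs we use Proposition \ref{prop:core} with $Z=S^{1/2}$.

\begin{proposition}\label{prop:one}
Assume that $M$ has an edge of scale $\ell\ge S^{100}$, whose outer block has at most $k$ eigenvalues in $[\lambda-\gamma S,\lambda+\gamma S]$. Then $M$ has an eigenvalue in this interval whose distance from $\mathbb Z$ exceeds $e^{-S}$.
\end{proposition}
\begin{proof}
Let $M_1$ denote the outer block, with eigenvalues $\lambda-\gamma z_j$ and first coordinate vector $e_1$. Put $x=\lambda-\gamma z$ and
\[
\Pi(z)=\prod_{|z_j|\le S}(z-z_j),\qquad\qquad w(z)=G(1)\Pi(z)(xI-M_1)^{-1}e_1 .
\]
On $|z|<S/2$ these are analytic and bounded by $N^{O(k)}$. The vector with entry $\Pi$ in row $0$ and entries $w$ in the outer rows satisfies the outer rows of $My=xy$. No eigenvector of $M_1$ is orthogonal to $e_1$, so $(\Pi,w_1)$ never vanishes.

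Define $A=e^{-i\xi}(\Pi E_1-w_1E_0)$ and $B=0$. For real $z$ we have $\Im(\bar E_0Ae^{i\xi})=\Pi\Im(\bar E_0E_1)$. So $|A|\ge|\Pi|N^{-O(1)}$ by \eqref{eq:wronsk}. The monic polynomial $\Pi$ attains modulus $4^{-k}$ or more on every unit interval. Hence Proposition \ref{prop:core} applies with $L=k^3$ and $\varphi=\xi$. It gives $z$ such that $\Pi y_1=w_1y_0$ and $\operatorname{dist}(x,\mathbb Z)>\exp(-S^{3/4})$. Extend the vector $y$ of Lemma \ref{lem:airy} by the appropriate multiple of $w$. Then $\|(M-xI)y\|=O(e^{-2S})\|y\|$, so $M$ has an eigenvalue within $O(e^{-2S})$ of $x$.
\end{proof}

\begin{proposition}\label{prop:two}
Assume that $M$ has two edges, indexed in opposite orders, with parameters $\ell,\lambda,\gamma$ and $\tilde\ell,\tilde\lambda,\tilde\gamma$. Assume that the inner blocks are separated by at least $2$ and at most $k$ rows, and that
\[
\ell,\tilde\ell\ge S^{100},\qquad|\lambda-\tilde\lambda|\le k\gamma,\qquad|\gamma/\tilde\gamma-1|\le1/S.
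\]
Then some eigenvalue of $M$ is not an integer.
\end{proposition}
\begin{proof}
Write $x=\lambda-\gamma z=\tilde\lambda-\tilde\gamma\tilde z$. On $\mathcal D$ we have $\tilde z=z+O(k)$, so $\xi(\tilde z)-\xi(z)=O(k^4Z^{1/2})$. Solve $My=xy$ in the separating rows. This gives a $2\times2$ matrix $\mathsf T$ that sends the entries in rows $\tau=0,1$ to the entries in rows $\tilde\tau=1,0$. The entries of $\mathsf T$ are real polynomials in $x$, bounded by $N^{O(k)}$. Also $\det\mathsf T=G(1)/\tilde G(1)\ge1/N$. Define
\[
v=\mathsf T\begin{pmatrix}E_0(z)\\E_1(z)\end{pmatrix},\qquad\qquad w=\begin{pmatrix}\tilde E_1(\tilde z)\\\tilde E_0(\tilde z)\end{pmatrix},
\]
\[
A=e^{-2i\xi(z)}\det(v,w),\qquad\qquad B=-\tfrac12\bigl(\det(v,w^*)+\det(v^*,w)\bigr).
\]
Then $|A|,|B|\le e^L$ on $\mathcal D$, where $L=k^5Z^{1/2}$. For real $z$, using \eqref{eq:wronsk} we obtain
\[
\Theta\ge|\det(v,w)|^2-|\det(v,\bar w)|^2=-4\Im(\bar v_1v_2)\Im(\bar w_1w_2)\ge N^{-O(1)}.
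\]
We have $Z^{3/2}\ge L^2\Lambda^{K_0}$, since $Z^{1/2}=k^{K_0+10}$. So Proposition \ref{prop:core} applies with $\varphi=2\xi$. It gives a real $z$ such that $\operatorname{dist}(x,\mathbb Z)>\exp(-S^{3/4})$ and
\[
0=\Re(Ae^{2i\xi})-B=2\det(\Re v,\Re w).
\]
Both $\Re v$ and $\Re w$ are nonzero by \eqref{eq:wronsk}. So the vector of Lemma \ref{lem:airy} for the first edge, continued through the separating rows, joins a multiple of the vector for the second edge. As before, $M$ has an eigenvalue within $O(e^{-2S})$ of $x$.
\end{proof}

\section{The two ends of the intersection array}

We return to the matrix $M$ of a completely regular code, and we look for edges.

\begin{lemma}\label{lem:head}
Assume that $\Lambda\le t\le N^{10/11}$. Then $\tau=i-t+2$ is an edge of both $M$ and $M^-$. It satisfies
\[
\ell\asymp t^{1/3},\qquad\lambda=(2+O(1/t))G(0),\qquad G(0)=(1+o(1))(Nt)^{1/2},
\]
and $V(0)-V(-1)=(1+O(t/N+1/t))N/G(0)$. The spectrum of its inner block lies in $[-\lambda,\lambda]$.
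\end{lemma}
\begin{proof}
By \eqref{eq:head} we have $a(\tau)=0$ and $G(\tau)^2=i(N-i+1)$ for $\tau\le1$. This gives the estimates. It also gives $G(\tau)/G(0)=1+O(\ell^{-8/5})$ on $\mathbb D(0,\ell^{7/5})$. The last assertion follows from Gershgorin's theorem.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $J\ge\Lambda^3$. Assume that $b_{J+1}\ge(1-\Lambda^{-3})N$, and that $b_j,c_j$ are polynomials of degree less than $m$ for $0\le j\le J+1$. Put $V_j=a_j+G_j+G_{j+1}$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $V_0<V_1<\cdots<V_J$.
\item[\rm(ii)] Define $\ell>0$ by $V_J-V_{J-1}=G_J\ell^{-3}$. Then $\ell^{-3}\asymp\delta_{J-1}/G_J+\eta_J/c_J$.
\item[\rm(iii)] If $\ell\ge\Lambda^{30}$, then $\tau=j-J$ is an edge of scale $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i), (ii) For $1\le j\le J$ we have
\[
V_j-V_{j-1}=\delta_{j-1}-\eta_{j-1}+\frac{b_j(\eta_j+\eta_{j-1})-c_{j-1}(\delta_{j-1}+\delta_{j-2})}{G_{j+1}+G_{j-1}},
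\]
where $\delta_{-1}=0$. The denominator is $\asymp(Nc_{j+1})^{1/2}$, and $c_{j+1}=o(N)$. By Corollary \ref{cor:incr}, $\delta_{j-2}\le4\delta_{j-1}$ and $\eta_{j-1}\le4\eta_j$. Therefore $V_j-V_{j-1}\asymp\delta_{j-1}+\eta_j(N/c_{j+1})^{1/2}$. Also $c_{J+1}\asymp c_J$ by Lemma \ref{lem:markov}.

\noindent(iii) By (ii) we have $\ell^3=O(N)$ and $\omega_{J-1}=O(\ell^{-3/2})$. By Corollary \ref{cor:incr} there is an integer $R\asymp\ell^{3/2}$ such that
\[
\delta_j\le4\delta_{J-1},\qquad\eta_j\le16\eta_J\qquad\qquad(\max\{0,J-R\}\le j<J).
\]
If $R>J$ then $c_J\le16R\eta_J$, so $\ell^3=O(R)$, which is false. Thus $R\le J$. Apply Lemma \ref{lem:markov}(iii) on $[J-R,J]$. For complex $|\tau|\le R/m^2$ we obtain
\[
b_{J+\tau}-b_J=O(R\delta_{J-1})=O(G_J\ell^{-3/2}),\qquad c_{J+\tau}-c_J=O(R\eta_J)=O(c_J\ell^{-3/2}).
\]
So $a(\tau)=N-b_{J+\tau}-c_{J+\tau}$ and $G(\tau)=(b_{J+\tau-1}c_{J+\tau})^{1/2}$ are analytic on $\mathbb D(0,\ell^{7/5})$, and they vary there by $O(G_J\ell^{-3/2})$.
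\end{proof}

\section{The minimum distance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Bounded values of $N$ can be absorbed into $K$. So it suffices to get a contradiction when $N$ is large and $t\ge\Lambda^{K_2}$, where $K_2$ is a large constant depending only on $K_1$. By Lemma \ref{lem:small}, $t\le N^{10/11}$. Call the edge from Lemma \ref{lem:head} the {\it head}, and let $\ell,\lambda,\gamma$ denote its parameters. Put
\[
k=\lceil\Lambda^3\rceil,\qquad\qquad S=k^{K_1},\qquad\qquad\ell_0=S^{100}.
\]
Recall that every eigenvalue of $M$ is an integer.

Suppose that $\rho-t\le2\ell_0^4$. Then the outer block of the head has order at most $2\ell_0^4+2$. This contradicts Proposition \ref{prop:one}, applied with $2\ell_0^4+2$ in place of $k$. Therefore
\[
J:=\rho-t-\lceil\Lambda\rceil-8m^2-2\ge\ell_0^4 .
\]
From here on, the symbols $a_j,b_j,c_j,\delta_j,\eta_j,G_j,V_j$ refer to the {\it opposite code}, whose matrix is $M$ in reverse order. By Proposition \ref{prop:middle} and Theorem \ref{thm:poly}, the opposite code satisfies the assumptions of Lemma \ref{lem:tail}. Let $\tilde\ell$ denote the number defined in part (ii) of that lemma. Call the rows $0\le j\le J$ the {\it tail}. At least $2$ and at most $k$ rows separate the tail from the inner block of the head.
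\medskip

\noindent{\bf Case $\tilde\ell<\ell_0$.} By Lemma \ref{lem:markov} we have $\eta_J/c_J=O(\Lambda^2/J)=o(\ell_0^{-3})$. So $\delta_{J-1}=\Omega(G_J\ell_0^{-3})$ by Lemma \ref{lem:tail}(ii). Put $\sigma_j=N-b_j$. By Lemma \ref{lem:markov} we have $\delta_j=O(\Lambda^2\sigma_J/J)$ for $j<J$. Hence $\sigma_J/G_J\to\infty$, and $\sigma_j\ge\sigma_J/2$ for $J-\ell_0\le j\le J$. Since $c_j,G_j,G_{j+1}=O(G_J)$ on this range,
\begin{equation}\label{eq:dom}
a_j\ge10\max\{G_j,G_{j+1}\}\qquad\qquad(J-\ell_0\le j\le J).
\end{equation}
Delete from $M$ the rows and columns $j<J-\ell_0$, and call the result $M'$. By \eqref{eq:dom} and interlacing, the outer block of the head in $M'$ has at most $k$ negative eigenvalues. Apply Proposition \ref{prop:one} to $(M')^-$. We find that $M'$ has an eigenvalue $x<0$ with $\operatorname{dist}(x,\mathbb Z)>e^{-S}$.

Let $y$ denote a unit eigenvector for $x$. By \eqref{eq:dom} and induction, $|y_{j+1}|\ge9|y_j|$ for $J-\ell_0\le j\le J$. So $|y_{J-\ell_0}|\le9^{-\ell_0}$. Extending $y$ by zero, we see that $x$ is within $N9^{-\ell_0}<e^{-S}$ of an eigenvalue of $M$. This is a contradiction.
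\medskip

\noindent{\bf Case $\tilde\ell\ge\ell_0$.} The tail is the inner block of an edge, with height $\tilde\lambda=V_J$ and gap $\tilde\gamma$. By interlacing, the outer block of this edge has at most $k$ eigenvalues greater than $\lambda$. So Proposition \ref{prop:one} forces
\begin{equation}\label{eq:top}
\tilde\lambda-\tilde\gamma S\le\lambda .
\end{equation}
Since $\tilde\gamma S=o(\tilde\lambda)$, we get $\tilde\lambda\le(2+o(1))(Nt)^{1/2}$. Since $\tilde\lambda\ge G_J+G_{J+1}$, we get $c_J\le(1+o(1))t$. By Lemma \ref{lem:tail}(i) the spectrum of the tail lies in $[-\tilde\lambda,\tilde\lambda]$. So all but at most $2k$ eigenvalues of $M$ have modulus at most $3(Nt)^{1/2}$.

Let $\nu$ denote the exponent of $2$ in $\prod_{j=1}^\rho(N-\theta_j)$. By Lemma \ref{lem:basic}(iii) for $C$ and the sphere-packing bound,
\[
\nu\ge\log_2\frac{2^N}{|C|}\ge\log_2\binom N{t-1}\ge(t-1)\log_2(N/t).
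\]
The factors $N-\theta_j$ are distinct integers in $[1,2N]$. At most $6(Nt)^{1/2}2^{-h}+2k+1$ of them are divisible by $2^h$. Use this bound for $2^h>(N/t)^{1/2}$, and the bound $\rho$ for the other $h$. We obtain
\[
\nu\le\tfrac12\rho\log_2(N/t)+O(t+k\Lambda).
\]
Since $N/t\to\infty$, it follows that $\rho\ge(2-o(1))t$, and so $J\ge(1-o(1))t$. The positive integers $\eta_0,\ldots,\eta_{J-1}$ have sum $c_J\le(1+o(1))t$. So all but $o(t)$ of them are equal to $1$. They are the values of a polynomial of degree less than $m$, and therefore
\[
c_j=j\quad(0\le j\le J+1),\qquad\qquad J=(1+o(1))t.
\]

Now $a_{j+1}-a_j=\delta_j-1\ge0$ for $j<J$. By Lemma \ref{lem:markov} this difference is $O(\Lambda^2a_J/t)$. Moreover $a_J\le\tilde\lambda=O((Nt)^{1/2})$. Put $\beta=\Lambda^2(t/N)^{1/2}+1/t$. For $1\le j\le J$,
\[
G_{j+1}^2-G_j^2=b_j-j\delta_{j-1}=(1+O(\beta))N.
\]
Thus $G_1<\cdots<G_{J+1}$, and $G_{J\pm1}=(1+O(1/t))G_J$, and
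\begin{equation}\label{eq:slope}
V_J-V_{J-1}=(1+O(\beta))N/G_J+O(\Lambda^2a_J/t).
\end{equation}
We have $\tilde\gamma^3=G_J(V_J-V_{J-1})^2$, and similarly for $\gamma$. So $\tilde\gamma\le\Lambda^2\gamma$ by Lemma \ref{lem:head}.

By Gershgorin's theorem, each eigenvalue of the tail is at least $-G_J-G_{J+1}=a_J-\tilde\lambda$. So in $M^-$, the outer block of the head has at most $k$ eigenvalues greater than $\tilde\lambda-a_J$. Proposition \ref{prop:one} now forces
\begin{equation}\label{eq:bottom}
\lambda-\gamma S\le\tilde\lambda-a_J .
\end{equation}
By \eqref{eq:top} and \eqref{eq:bottom}, both $a_J$ and $|\lambda-\tilde\lambda|$ are at most $kS\gamma$. We have $\gamma\asymp(Nt)^{1/2}t^{-2/3}$, and $\Lambda^2kS\le t^{1/6}$ since $K_2$ is large. Hence $2G_J=(1+O(t^{-1/2}))\lambda$. Comparing \eqref{eq:slope} with Lemma \ref{lem:head}, we obtain
\[
\gamma/\tilde\gamma=1+O(\beta+t^{-1/2}),\qquad\qquad\tilde\ell\asymp\ell\asymp t^{1/3}.
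\]
Here $\beta\le\Lambda^2N^{-1/22}+1/t$. So for large $K_2$, the two edges satisfy the assumptions of Proposition \ref{prop:two}, with $kS$ in place of $k$. Thus $M$ has an eigenvalue that is not an integer. This contradiction completes the proof.
\end{proof}

\section{Directions for future research}

We close with three problems.

\begin{problem}\rm
Remove the dependence on $N$ from Theorem \ref{thm:main}. This seems to need a new idea. Our arguments show that an integer vanishes by taking about $\log N$ differences, so they require at least $\log N$ levels.
\end{problem}

\begin{problem}\rm
Extend Theorem \ref{thm:main} to the Hamming graphs $H(N,q)$. When $q$ is not a prime power, the count of powers of $2$ in Section 10 will need a replacement.
\end{problem}

\begin{problem}\rm
Determine which polynomials can occur in Theorem \ref{thm:poly} on a long range of levels. In particular, decide whether the degree is always at most two.
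\end{problem}

\end{document}
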